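# Short proofs of the Gan–Liu–Xia theorems on biprimitive semisymmetric graphs

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A regular graph is *semisymmetric* if it is edge-transitive but not vertex-transitive. A bipartite graph $\Gamma$ is *$G$-biprimitive* if $G\le\operatorname{Aut}\Gamma$ preserves both parts and is primitive on each. The graph $B(G,L,R,RgL)$ has the right cosets of $L$ and of $R$ as its parts, with $Lx$ adjacent to $Ry$ when $yx^{-1}\in RgL$. We write $L_m(q)$ and $U_m(q)$ for $\mathrm{PSL}_m(q)$ and $\mathrm{PSU}_m(q)$.

We reprove both main theorems of Gan, Liu and Xia [GLX, Theorems 1.1 and 1.5].

**Theorem A.** Let $G$ be an almost simple primitive group of degree $d$, with socle $T$ and point stabilizer $H$, and let $g\in G$. Suppose that

- (A1) $HgH\ne Hg^{-1}H$;
- (A2) every overgroup of $G$ in $S_d$ other than $A_d$ and $S_d$ has socle $T$;
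- (A3) $\operatorname{Aut}T$ has a core-free maximal subgroup $K\ge H$ with $\operatorname{Aut}T=G(K\cap K^g)$.

Then $B(G,H,H,HgH)$ is semisymmetric, with full automorphism group $\operatorname{Aut}T$.

**Theorem B.** Let $G$ be almost simple with socle $A_n$, and let $\Gamma$ be a $G$-biprimitive semisymmetric graph on whose edges $G$ is transitive. Then $\Gamma\cong B(G,L,R,RgL)$ for maximal subgroups $L,R$ of equal index $d$, and one of the following holds.

- (a) $L$ and $R$ are conjugate, we may take $L=R$, and one of these holds:
  - (a.1) $G$ has an overgroup in $S_d$ whose socle is neither $A_n$ nor $A_d$ (see [LPS87, Tables II–VI] for these inclusions);
  - (a.2) $(G,L,g)$ satisfies (A1)–(A3);
  - (a.3) $G=A_n$, $n>6$, (A1) and (A2) hold, and $Lg^\iota L\ne Lg^{-1}L$ for all $\iota\in N_{S_n}(L)\setminus L$.
- (b) $L$ and $R$ are isomorphic but not conjugate, and either $G=A_n$ or they are almost simple with isomorphic socles.
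- (c) $L$ and $R$ are not isomorphic, and are as in (ii) or (iii) of Theorem C.

Edge-transitivity of $G$ is tacit in [GLX]; the single double coset in the conclusion forces it. Nearly all the work lies in the next two results [GLX, Propositions 1.3 and 1.4], which we also prove.

**Theorem C.** Let $H,K$ be maximal subgroups of equal order in an almost simple group $G$ with socle $A_n$. Then one of the following holds.

- (i) They are conjugate in $\operatorname{Aut}A_n$.
- (ii) They are almost simple, and their socles are isomorphic or form a pair in Theorem D.
- (iii) They are primitive of diagonal type, with socles $\mathrm{PSp}_{2m}(q)^k$ and $\Omega_{2m+1}(q)^k$, where $k\ge2$, $m\ge3$ and $q$ is odd.

The extra case $n=6$ listed in [GLX] is contained in (i).

**Theorem D.** If two almost simple groups of equal order have non-isomorphic socles, these socles are $\{L_3(4),A_8\}$, or $\{\mathrm{PSp}_{2m}(q),\Omega_{2m+1}(q)\}$ with $m\ge3$ and $q$ odd.

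### Previous work and what is new

For simple groups, Theorem D is due to Artin [Ar], Tits, and Kimmerle, Lyons, Sandling and Teague [KLST]. The only earlier proofs of Theorems A–D that I know are those of [GLX]. The contribution here is the following simplifications.

1. Working with orbitals removes the double-coset counting from Theorem A.
2. The Lie rank is recovered exactly from the order, whatever outer automorphisms are present (Lemma 4). This replaces the tables of intervals and anomalous invariants in [GLX].
3. The same lemma separates almost simple subgroups from affine and product-action subgroups, without the classification of subgroups of prime-power index.
4. A short application of Sylvester's theorem replaces the analytic estimates and computer search for $\binom{a+j}{j}=2\binom aj$.
5. One lemma (Lemma 3) replaces three separate comparisons of wreath-product orders.

The use of the dominant prime and of multiplicative orders is Artin's idea. Section 3 and the last case of Section 6 streamline arguments of [GLX]. Theorems B–D still depend on the classification of finite simple groups. The remaining finite checks use the ATLAS [At] and can be done by hand.

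## 2. Tools

Simple groups are nonabelian, and $p,r,t,P$ denote primes. Write $N_t=t^{v_t(N)}$ for the $t$-part of $N$. The *dominant* prime of $N$ is the one maximizing $N_t$.

We use Bertrand's postulate and Legendre's formula. The latter gives $v_t(m!)\le(m-1)/(t-1)$ and $(m!)_t\le2^{m-1}$. For odd $t$ it also gives
$$(m!)_2>\tfrac32(m!)_t\quad(m\ge4),\qquad (m!)_2>2(m!)_t\quad(m\ge10).\tag{1}$$
We also use the following published results. Two more are stated where they are needed.

- **Sylvester** (see [Er]). A product of $j$ consecutive integers greater than $j$ has a prime factor greater than $j$.
- **Zsigmondy.** If $e\ge3$ and $(p,e)\ne(2,6)$, then $p$ has order $e$ modulo some prime $z(p,e)$. This prime exceeds $e$, so it is at least $5$.
- **Jordan** [DM, §3.3]. A primitive group of degree $n\ge9$ containing a double transposition, a 3-cycle or a 5-cycle contains $A_n$.
- **Maróti** [Ma, Corollary 1.2]. A primitive group of degree $n$ not containing $A_n$ has order less than $3^n$.
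- **Brauer–Reynolds** [BR]. If $S$ is simple, $P$ divides $|S|$ and $|S|<P^3$, then $S\cong L_2(P)$, or $P$ is a Fermat prime and $S\cong L_2(P-1)$.
- **[KLST, Theorem 6.1].** If $S,T$ are simple and $|S|^a=|T|^b$ with $a,b\ge1$, then $a=b$.

## 3. Proof of Theorem A

Let $\Omega=[G:H]$, and let $\Delta$ be the $G$-orbit of the pair $(H,Hg)$. The graph $\Gamma=B(G,H,H,HgH)$ has vertex set $\Omega\times\{0,1\}$, with $(x,0)$ adjacent to $(y,1)$ when $(x,y)\in\Delta$. Condition (A1) says that $\Delta$ is not symmetric. Distinct points of $\Omega$ have distinct stabilizers, since $N_G(H)=H$.

**Lemma 1.** Under (A1) and (A2), $T$ is normal in $A=\operatorname{Aut}\Gamma$, and conjugation embeds $A$ in $\operatorname{Aut}T$.

*Proof.* Since $\Delta$ is not symmetric and $H$ fixes only one point, the valency $k$ satisfies $1<k<d-1$. The components of $\Gamma$ cut each part into blocks of size at least $k$, so $\Gamma$ is connected. Hence the subgroup $A^+$ preserving the parts is normal in $A$.

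The group $A^+$ is faithful on each part: a nontrivial kernel would be transitive on the other part, making $\Gamma$ complete bipartite. It does not induce a group containing $A_d$, since then all $\binom dk>d$ subsets of size $k$ would be neighbourhoods. By (A2), $A^+$ has socle $T$, so $T\trianglelefteq A$.

The normal subgroup $C_A(T)$ meets $A^+$ trivially, so it centralizes $G$. A nontrivial element of it would swap the parts and preserve the $G$-stabilizer of every vertex. It would therefore be $(x,i)\mapsto(x,1-i)$, making $\Delta$ symmetric. ∎

*Proof of Theorem A.* Put $M=\operatorname{Aut}T$. Maximality gives $K\cap G=H$, and $M=KG$. So the action of $M$ on $[M:K]$ extends that of $G$ on $\Omega$. Since $M=(K\cap K^g)G$ and $K\cap K^g$ fixes a pair in $\Delta$, the group $M$ preserves $\Delta$. Thus $M\le A^+$, and Lemma 1 gives $A=A^+=M$. ∎

**Lemma 2.** Suppose that $G=A_n$, $n>6$, and (A1) and (A2) hold. Then $\Gamma$ is vertex-transitive if and only if $Hg^\iota H=Hg^{-1}H$ for some $\iota\in N_{S_n}(H)\setminus H$.

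*Proof.* Each $\iota\in N_{S_n}(H)\setminus H$ defines a permutation $(Hx,i)\mapsto(Hx^\iota,1-i)$ normalizing $G$. This is an automorphism exactly when it sends $\{(H,0),(Hg,1)\}$ to an edge, that is, when $Hg^\iota H=Hg^{-1}H$.

Conversely, suppose that $\iota\in A\le S_n$ sends $(H,0)$ to $(H,1)$. Then $\iota$ normalizes $H$ and swaps its two fixed vertices, so it acts by the formula above. ∎

## 4. Theorem C: intransitive and imprimitive subgroups

If $H$ or $K$ contains $A_n$, both have index $2$ and (ii) holds. So assume that both are core-free.

For $n\le12$, the ATLAS shows that two different classes have equal index only in these cases:

- index $6$ or $15$ in $A_6$ or $S_6$;
- index $15$ in $A_7$ or $A_8$;
- index $120$ in $A_9$;
- index $2520$ in $A_{11}$ or $A_{12}$.

In each case the two classes are fused in $\operatorname{Aut}A_n$.

Now let $n\ge13$. By the O'Nan–Scott theorem (see [LPS87]), each of $H,K$ is primitive and almost simple, or equals $M\cap G$ with $M$ as follows.

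| Type | $M$ | Conditions |
|---|---|---|
| intransitive | $S_m\times S_{n-m}$ | $n/2<m<n$ |
| imprimitive | $S_a\wr S_b$ | $n=ab$, $a,b\ge2$ |
| product | $S_a\wr S_b$ | $n=a^b$, $a\ge5$, $b\ge2$ |
| affine | $\mathrm{AGL}_k(p)$ | $n=p^k$ |
| diagonal | $S^k.(\operatorname{Out}S\times S_k)$ | $n=\lvert S\rvert^{k-1}$, $S$ simple, $k\ge2$ |

The type and parameters determine $M$ up to conjugacy in $S_n$. Put $w(a,b)=(a!)^b\,b!$.

**Lemma 3.** Let $x\ge3$ and $y\ge2$, and let $r$ be the largest prime at most $x$.

- (a) If $w(x,y)$ and $Z\cdot k!$ have the same odd part, where $Z,k$ are positive integers, then $r\mid Z$.
- (b) If $b>y$, then $w(a,b)$ and $w(x,y)$ have different odd parts.

*Proof.* (a) Otherwise $v_r(k!)\ge y\ge2$, so $k\ge2r$ and $k>2y$. The largest prime at most $k$ then exceeds $y$ and $r$, and hence exceeds $x$. So it does not divide $w(x,y)$, a contradiction.

(b) Otherwise $r\mid a!$ by (a), and $v_r(w(a,b))\ge b+v_r(b!)>y+v_r(y!)=v_r(w(x,y))$. ∎

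By (b), conclusion (i) holds if $H,K$ are both imprimitive or both of product type. It also holds if both are intransitive, since $m!(n-m)!$ increases for $m>n/2$.

**Intransitive against imprimitive.** Both groups $M$ contain transpositions, so $m!(n-m)!=w(a,b)$.

Suppose that $b=2$, and write $m=a+j$. Then
$$(a+1)\cdots(a+j)=2\,a(a-1)\cdots(a-j+1).$$
A prime greater than $2j$ divides at most one of these $2j$ consecutive integers, and therefore divides none. Sylvester's theorem gives $a<3j$. Since $a\ge7$, we have $j\ge3$. The ratio of the two products is then at least $(1+j/a)^j>(4/3)^3>2$, a contradiction.

Suppose that $b\ge3$, and let $P$ be the largest prime at most $m$. Its exponent in $m!(n-m)!$ is $1$ or $2$, so $a<P\le b$. Thus $b>m/2>n/4$ and $a\le3$. For $c=\lceil n/2\rceil\ge7$ we have $c!>6^{2c/3}\ge(a!)^b$. Hence $m!(n-m)!\ge c!\,\lfloor n/2\rfloor!>w(a,b)$, a contradiction.

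**$H$ intransitive or imprimitive, $K$ primitive.** If $H$ is intransitive, then $|H|\ge\frac12\lceil n/2\rceil!\,\lfloor n/2\rfloor!>3^n$. If $H$ is imprimitive with $a\ge6$, then again $|H|\ge\frac12w(a,b)>3^n$; note that $b\ge3$ when $a=6$. Both cases contradict Maróti's bound.

If $a\le5$, then $a$ is a power of some $t\in\{2,3,5\}$, and $|G:H|$ is prime to $t$. So $K$ contains a Sylow $t$-subgroup of $G$, contradicting Jordan's theorem.

It remains to compare primitive subgroups. We first prove Theorem D.

## 5. Almost simple groups of equal order

### 5.1 Reading the rank from the order

Let $T$ be simple of Lie type with parameter $q=p^f$. We treat ${}^2F_4(2)'$ separately, and regard $\mathrm{Sp}_4(2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ as $L_2(9)$, $U_3(3)$ and $L_2(8)$. The order formulas [At] read
$$|T|=q^uD(q)/\delta,\qquad|\operatorname{Aut}T|=f\gamma\,q^uD(q),\qquad\gamma\mid6.$$
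Here $\delta=\gcd(m,q\mp1)$ for $L_m(q)$ and $U_m(q)$, and $\delta\le4$ otherwise. The polynomial $D$ is a product of factors $q^j\pm1$ and $q^8+q^4+1$. Every prime divisor of $D(q)$ divides $|T|$.

Let $h>h'$ be the two largest indices of cyclotomic factors $\Phi_j$ of $D$. The factor $\Phi_h$ occurs once, and $u=\rho h/2$, where $\rho$ is the twisted rank. The untwisted rank $\ell$ satisfies $\rho\le\ell<h$. We count $U_4$ as $\mathrm P\Omega_6^-$.

| Type | $\rho$ | $h$ | $h'$ | $h/(h-h')$ |
|---|---|---|---|---|
| $L_m$ | $m-1$ | $m$ | $m-1$ | $\rho+1$ |
| $\mathrm P\Omega^-_{2m}$, $m\ge3$ | $m-1$ | $2m$ | $2m-2$ | $\rho+1$ |
| $U_{2m+1}$ | $m$ | $4m+2$ | $4m-2$ | $\rho+\frac12$ |
| $\mathrm{PSp}_{2m}$, $\Omega_{2m+1}$, $m\ge2$ | $m$ | $2m$ | $2m-2$ | $\rho$ |
| $U_{2m}$, $m\ge3$ | $m$ | $4m-2$ | $4m-6$ | $\rho-\frac12$ |
| $\mathrm P\Omega^+_{2m}$, $m\ge4$ | $m$ | $2m-2$ | $2m-4$ | $\rho-1$ |

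| | ${}^2B_2$ | ${}^2G_2$ | $G_2$ | ${}^3D_4,{}^2F_4$ | $F_4$ | ${}^2E_6$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|---|---|---|---|
| $\rho$ | 1 | 1 | 2 | 2 | 4 | 4 | 6 | 7 | 8 |
| $h$ | 4 | 6 | 6 | 12 | 12 | 18 | 12 | 18 | 30 |
| $h'$ | 1 | 2 | 3 | 6 | 8 | 12 | 9 | 14 | 24 |

Put $\alpha=fh$. A prime $t\ge5$ dividing $\delta f$ is at most $\alpha$ and forces $(p,\alpha)\ne(2,6)$, so $t<z(p,\alpha)$. Hence every simple group $S$ has the following property.

**(O)** Each prime dividing $|\operatorname{Out}S|$ is smaller than the largest prime dividing $|S|$.

Call an almost simple group $K$ *generic* if its socle is of Lie type, the characteristic $p$ is the dominant prime of $|K|$, and $\alpha\ge3$, with $\alpha\ge7$ if $p=2$.

**Lemma 4.** Let $K$ be generic of order $N$. Then $\alpha$ is the largest order of $p$ modulo a prime $t\ne p$ dividing $N$, and
$$\rho=\lfloor 2v_p(N)/\alpha\rfloor .$$
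Also $N<N_p^4$, and $N_r=(p^\alpha-1)_r$ for $r=z(p,\alpha)$.

*Proof.* The order of $p$ modulo a prime divisor of $\Phi_j(q)$ divides $fj$. Modulo a prime divisor of $f\gamma$, it is less than $\alpha$. So all the orders are at most $\alpha$. The prime $r$ attains $\alpha$, and enters the order formulas only through $\Phi_h(q)$.

Next, $0\le v_p(N)-\rho\alpha/2\le v_p(f\gamma)<\alpha/2$, since $\gamma=1$ when $h=2$. Finally, $D(q)<q^{2u}$ and $f\gamma\le q^u$. ∎

### 5.2 The non-generic groups

Let $\mathcal E$ consist of the alternating groups, the sporadic groups, and
$$L_2(8),\ L_2(25),\ L_2(49),\ L_2(81),\ L_3(3),\ L_3(4),\ L_5(2),\ L_6(2),$$
$$U_3(3),\ U_3(8),\ U_4(2),\ U_4(3),\ \mathrm{Sp}_6(2),\ \Omega_8^+(2),\ {}^2F_4(2)'.$$

**Lemma 5.** Let $K$ be almost simple with socle $T$, and not generic. Then $T\in\mathcal E$, or $T\cong L_2(P)$, or $K\cong L_2(P-1)$ for a Fermat prime $P$.

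*Proof.* The groups with $\alpha=2$, or with $p=2$ and $\alpha\le6$, are all listed. So suppose that $|\operatorname{Aut}T|_t>q^u$ for some $t\ne p$.

First let $T=L_2(q)$. Write $q=Q^e$ with $e=f_t$. Then $t\mid Q^2-1$, and lifting the exponent gives $Q^e<|\operatorname{Aut}T|_t=e^2(Q^2-1)_t$.

- If $e>1$, use $(Q^2-1)_t\le Q+1$ for odd $t$, and $(Q^2-1)_2\le2(Q+1)$. This leaves $q\in\{8,9,25,49,81\}$.
- If $e=1$ and $t=2$, then $q\pm1$ is a power of $2$ and $f$ is odd, so $q$ is prime.
- If $e=1$ and $t$ is odd, then $q+1$ is a power of $t$, so $q=8$ or $t=q+1$ is a Fermat prime. In the Fermat case $f$ is a power of $2$, so $2$ is dominant unless $K=T$.

For the other types, a Sylow $t$-subgroup of the simply connected finite group normalizes a Frobenius-stable maximal torus [SS, II, §5]. With $W$ the untwisted Weyl group, this gives
$$|\operatorname{Aut}T|_t\le(f\gamma|W|)_t\,(q+1)^\ell.\tag{2}$$
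For ${}^2B_2$ and ${}^2G_2$ we may replace $(q+1)^2$ by $(\sqrt q+1)^2<2q$, which excludes them.

Always $(\gamma|W|)_t\le c^\ell$ with $c=4$, and with $c=5/2$ when $t$ is odd. Since $fc(q+1)<q^3$, using $c=5/2$ for $q=2$, we must have $u<3\ell$. For the types that remain, (2) gives the following.

| Type | Bound on $(\gamma\lvert W\rvert)_t$ | Possible $q$ |
|---|---|---|
| $L_3,U_3$ | 4 | $2,3,4,5,8,9$ |
| $L_4,U_4$ | 16 | $2,3$ |
| $L_5,U_5$ | 16 | $2$ |
| $\mathrm{PSp}_4$ | 8 | $3$ |

Up to isomorphism, the simple groups here not listed in the lemma are $L_3(5)$, $L_3(8)$, $L_3(9)$, $U_3(4)$, $U_3(5)$, $U_3(9)$, $L_4(3)$ and $U_5(2)$. Their largest values of $|\operatorname{Aut}T|_t$ are $64$, $73$, $512$, $25$, $32$, $128$, $512$ and $243$, each less than $q^u$. ∎

### 5.3 Proof of Theorem D

Let $|H|=|K|=N$, with socles $S\not\cong T$.

Suppose that one group is in either of the last two cases of Lemma 5. Then $N<P^3$, and $P$ divides both socle orders by (O). Brauer–Reynolds gives $\{S,T\}=\{L_2(P),L_2(P-1)\}$. Hence $P(P-1)(P-2)$ divides $P(P^2-1)$, so $P=5$ and $S\cong T$. Three cases remain.

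**Case 1: both groups are generic.** By Lemma 4 they share $p$, $\alpha$ and $\rho$. Each type then determines $q=p^{\alpha/h}$.

Call a prime $t\ge5$ a *witness* if it divides the two numbers $D(q)$ to different powers, and divides $\delta f$ for neither group. A witness contradicts $|H|=|K|$.

Suppose that $\rho=1$. Then $D(q)=(p^{\alpha/2}+1)(p^e-1)$, where $e=\alpha/2,\alpha/3,\alpha/4,\alpha/6$ for $L_2,U_3,{}^2B_2,{}^2G_2$ respectively, and $f\le e$. The larger $e$ is at least $3$, and $z(p,e)$ is a witness. The only exception is $L_2(64)$ against $U_3(4)$ or ${}^2B_2(8)$. There $L_2(64)$ is larger than the automorphism group of the other socle.

Suppose that $\rho\ge2$, and put $\beta=fh'\ge\alpha/2$. If $\beta_S>\beta_T$, then $\beta_S\nmid\alpha$, so $z(p,\beta_S)$ divides $|S|$ but not $|\operatorname{Aut}T|$. The exception $(p,\beta_S)=(2,6)$ cannot arise: $\beta_T\le5$ and $\alpha\ge7$ force $T=\mathrm{Sp}_4(4)$, and no other type has $(\alpha,\rho)=(8,2)$.

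Hence $\beta_S=\beta_T$, so the two types have the same $h/(h-h')$. Apart from $\{\mathrm{PSp}_{2m},\Omega_{2m+1}\}$, the tables leave the following pairs, with $x=p^e$. Here $z(2,6)$ is to be read as $7$.

- $L_m(x^2)$ and $\mathrm P\Omega_{2m}^-(x)$. The ratio of the numbers $D$ is $(x^m-1)/(x^2-1)$, so $z(p,me)$ is a witness.
- Two of $\mathrm{PSp}_4(x^3)$, $G_2(x^2)$, ${}^3D_4(x)$, ${}^2F_4(x)$. The values of $D/(x^{12}-1)$ are
$$x^6-1,\qquad x^4-1,\qquad\frac{x^6-1}{x^2+1},\qquad\frac{x^4-1}{x^2+x+1},$$
so $z(p,3e)$ or $z(p,4e)$ is a witness.
- $\mathrm P\Omega_8^+(x^2)$ and $F_4(x)$. The ratio is $(x^8-1)(x^2+1)/(x^6-1)$, so $z(p,8e)$ is a witness.
- ${}^2E_6(x)$ and a group of type $\mathrm P\Omega_8^+$ or $F_4$. The prime $z(p,10e)=z(p,5\alpha/9)$ divides only the first order.

**Case 2: $S,T\in\mathcal E$.** They are not both alternating, since $|\operatorname{Aut}A_m|<|A_{m+1}|$. By the ATLAS orders, the odd parts of $|H|$ and $|K|$ can agree only for the socles

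- $L_2(8)$ and $U_3(3)$, with odd part $189$;
- $L_3(4)$ and $A_7$ or $A_8$, with odd part $315$;
- $A_9$ and $\mathrm{Sp}_6(2)$, with odd part $2835$.

Comparing 2-parts leaves only $\{L_3(4),A_8\}$.

**Case 3: $H$ is not generic, $S\in\mathcal E$, $K$ is generic and $T\notin\mathcal E$.** We read the invariants $p,\alpha,\rho$ of $T$ from $N=|H|$.

If $S=A_m$ with $m\ge10$, then $p=2$ by (1), and $m!/2\le N<N_2^4<16^m$ gives $m<44$. So in all cases the primes dividing $N$ are at most $71$.

*Groups giving $\rho=0$.* These are $J_1$ ($p=19$), $Ly$ ($p=5$), $Th$ and $U_3(8)$ ($p=3$), $J_3$ ($p=2$ or $3$), and $M_{11}$, $L_2(25)$, $L_2(81)$, $L_3(3)$ ($p=2$). The order of $p$ modulo the largest other prime divisor of $N$ is respectively $10,22,30,18,18,10,12,20,12$. Each exceeds $2v_p(N)$, which is impossible.

*Groups with $23\mid N$.* These are $A_m$ ($m\ge23$), $M_{23}$, $M_{24}$, $Co_1$, $Co_2$, $Co_3$, $Fi_{23}$, $Fi_{24}'$, $J_4$, the Baby Monster and the Monster. Here $p\in\{2,3\}$. Neither $2$ nor $3$ has order $46$ or $69$ modulo a prime at most $71$, so $23\nmid f$. Thus $23\mid D(q)$. But $2$ has order $11$ modulo both $23$ and $89$, and $3$ has order $11$ modulo both $23$ and $3851$. So $89$ or $3851$ divides the same factor of $D(q)$, a contradiction.

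*Further groups with $p=2$.*

| $S$ | $\alpha$ | $\rho$ | Contradiction |
|---|---|---|---|
| $A_{13},\dots,A_{22}$, $Suz$, $Fi_{22}$, $O'N$, $HN$ | $12$ or $18$ | $\le3$ | As $11\mid N$, some $\Phi_{5j}$ divides $D$. The type is then $U_5$, $U_6$ or $U_7$, and $h\nmid\alpha$. |
| $A_{11}$, $A_{12}$, $M_{12}$, $M_{22}$, $HS$ | $10$ | $\le2$ | As $31\nmid N$, $T=U_5(2)$. Then $7\nmid N$, so $S=M_{12}$, which is too small. |
| $He$ | $8$ | $2$ | $T=\mathrm{Sp}_4(4)$, but $7\mid N$. |
| $Ru$ | $28$ | $1$ | $7\mid f$, but $127\nmid N$. |
| ${}^2F_4(2)'$ | $12$ | $\le2$ | As $7,17\nmid N$, $T=U_3(4)$, which is too small. |

*All remaining groups.* Here $p\in\{2,3\}$. If $p=2$, the primes dividing $N$ lie in $\{2,3,5,7,31\}$, so $\alpha\le5$, a contradiction. If $p=3$, they are at most $11$, so $\alpha\le6$ and $13\nmid|T|$. Then $T$ is $L_2(9)$, $\mathrm{PSp}_4(3)$, $U_3(3)$ or $U_4(3)$, all of which lie in $\mathcal E$. ∎

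## 6. Theorem C: primitive subgroups

Put $N=|H|=|K|$. Two almost simple subgroups are covered by Theorem D, and two of product type by Lemma 3. Two affine subgroups are conjugate in $S_n$. An affine and a diagonal subgroup cannot have the same degree.

**Both diagonal.** By [KLST, Theorem 6.1], the exponents $k$ agree and the simple factors have equal order. The factors cannot be $L_3(4)$ and $A_8$, whose outer automorphism groups have orders $12$ and $2$, with different odd parts. So (i) or (iii) holds.

**Product against diagonal.** Here $a^b=|S|^{k-1}$. So $a$ is composite, and every prime divisor of $|S|$ is at most $a/2$. By (O), the largest prime at most $a$ does not divide $|S|^k|\operatorname{Out}S|$. This contradicts Lemma 3(a).

**$H$ affine.** Since $\mathrm{AGL}_k(2)\le A_n$, we have $v_p(N)=k(k+1)/2$ for every $p$. Hence $N_p^2>N$.

If $K$ is of product type, then $a\ge5$ is a power of $p$. So $2(a!)_p^2\le a!$: check $a=5,7$ directly, and use $2\cdot4^{a-1}\le a!$ for $a\ge8$. Also $(b!)_p^2\le2^{b-1}b!$. Thus $N_p^2\le w(a,b)/2\le N$, a contradiction.

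Let $K$ be almost simple. The orders of the groups in Lemma 5 satisfy $N_t^2<N$ for all $t$. So $K$ is generic, of characteristic $p$. Lemma 4 gives $\alpha\le k$ and then $\rho\ge k+1$, contradicting $\rho<h\le\alpha$.

In the two remaining cases, $K$ is almost simple with socle $T$, and
$$N=X^kY\,k!/\varepsilon,\qquad k\ge2,\quad\varepsilon\in\{1,2\}.$$
Here $(X,Y,k)=(a!,1,b)$ if $H$ is of product type, and $(X,Y)=(|S|,|\operatorname{Out}S|)$ if $H$ is diagonal.

**Lemma 6.** In these cases $T$ is not in $\mathcal E$, and is none of $L_2(P)$, $L_2(P-1)$, $U_3(5)$, $U_5(2)$, $U_6(2)$, $\mathrm{PSp}_4(7)$, $\mathrm{Sp}_4(8)$, $G_2(3)$.

*Proof.* Let $r$ be the largest prime dividing $N$. For all these socles except $L_2(49)$ and $\mathrm{PSp}_4(7)$, we have $v_r(N)=1$, and $v_t(N)<r$ for every $t\ge5$. For $A_m$ this follows from $v_t(m!)<m/4<r$; for the others it is read from the orders.

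Now $v_r(N)=1$ and (O) force $r\le k$. A prime $t\ge5$ dividing $X$ then has $v_t(N)\ge k\ge r$, a contradiction.

For the two exceptions, $35\mid N$ and $N\mid2^9\,3^2\,5^2\,7^4$. So $X\mid11760$, and $X\in\{60,120,168\}$. The 3-part forces $k=2$, and then $35\nmid N$. ∎

**Product against almost simple.** By Lemmas 5 and 6, $K$ is generic, and by (1) its characteristic is $2$. From $(a!)^b\le N<N_2^4<16^{ab}$ we get $a<44$.

Let $r=z(2,\alpha)$. If $r\le a$, then $r^2\mid2^\alpha-1$ by Lemma 4, so $r^2\mid2^{r-1}-1$. No prime below $44$ has this property; the least such prime is $1093$. Hence $b\ge r>\alpha\ge h$.

Since $|W|_5\le(h!)_5\le(b!)_5$ and $N_5\ge5^b(b!)_5$, inequality (2) gives
$$5^b\le f(q+1)^\ell\le(q+1)^h\le3^\alpha,$$
a contradiction.

**Diagonal against almost simple.** Every prime divisor of $N$ divides $N/n=XY\,k!/\varepsilon$, the order of a point stabilizer in $K$. By Liebeck, Praeger and Saxl [LPS00, Corollary 5 and Table 10.7], an almost simple primitive group with this property has a socle listed in Lemma 6, or satisfies one of the following with $m$ even:

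- $T=\mathrm{PSp}_{2m}(q)$ or $\Omega_{2m+1}(q)$, and $n=q^m(q^m-1)/2$;
- $T=\mathrm P\Omega^+_{2m}(q)$, $m\ge4$, and $n=q^{m-1}(q^m-1)/\gcd(2,q-1)$.

In these families,
$$(N/n)_p\ge q^m>\sqrt n\qquad\text{and}\qquad N>2n^{5/2}.$$
For the second inequality, $|T|\ge2n^2(q^2+1)$ if $m=2$, and $|T|>q^{2m(m-1)}>n^3$ if $m\ge4$.

The order formulas give $Y<\sqrt X$. Also $X_p\le X/12$, since $X$ is divisible by $4$ and by at least three primes. If $k\le3$, then $N<k!\,X^{k+1/2}\le2n^{5/2}$, a contradiction. If $k\ge4$, then
$$X^{(k-1)/2}=\sqrt n<(N/n)_p\le2^{k-1}X^{3/2}/12.$$
This is impossible, because $(\sqrt X/2)^{k-1}\ge X^{3/2}/8$. Theorem C is proved. ∎

## 7. Proof of Theorem B

Let $L,R$ be the stabilizers of a vertex in each part. Edge-transitivity gives $\Gamma\cong B(G,L,R,RgL)$, and regularity gives $|L|=|R|$. As in Lemma 1, $G$ is faithful on each part, so $L$ and $R$ are core-free and maximal.

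**Conjugate stabilizers.** Choose the vertices so that $L=R$. Then (A1) holds, since otherwise swapping the two copies of $[G:L]$ is an automorphism.

This forces $n>6$, because for $n\le6$ every orbital of a faithful primitive action is symmetric:

- In degree at most $15$, the action is 2-transitive or has subdegrees $1,3,6$ or $1,6,8$.
- In degrees $36$ and $45$, the groups $M_{10}$ and $\mathrm{P\Gamma L}_2(9)$ have subdegrees $1,5,10,20$ and $1,4,8,16,16$. One orbital of valency $16$ is the symmetric relation that two 2-subsets of the projective line share one point.
- In those degrees, $\mathrm{PGL}_2(9)\cong\mathrm{SO}_3(9)$ acts on nonsingular points of one type. Any two such points are swapped by the negative of a reflection.

If (a.1) fails, then (A2) holds. For $G=S_n$, condition (A3) holds with $K=L$, giving (a.2). For $G=A_n$, Lemma 2 gives (a.3).

**Non-conjugate stabilizers.** If $L\not\cong R$, Theorem C gives (c).

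If $L\cong R$ and (b) fails, then $G\ne A_n$, and Theorem C makes $L,R$ conjugate in $\operatorname{Aut}A_n\ne G$. So $n=6$. By the list in Section 4, $G=S_6$, and the two parts are the 2-subsets and the partitions into three 2-subsets. Then $\Gamma$ is their incidence graph, Tutte's 8-cage, or its bipartite complement. Both are vertex-transitive, a contradiction. ∎
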